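# Anyon Shell Model and the Three-Body Force between Quasiholes in the ν = 1/3 Fractional Quantum Hall State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb spectrum of a fixed number of Laughlin quasiholes on a large sphere is derived from the $N$-electron problem in the lowest composite Fermion sector. All but a vanishing fraction of the levels are shown to be those of ideal anyons with a pair interaction, with an error smaller than any power of $1/N$. When the quasiholes are treated as Fermions in an angular momentum shell, a three-body force appears. It is obtained in closed form and has no adjustable parameter. For well separated quasiholes it reduces the error of the pairwise shell model from order $N^{-3/2}$ to $O(N^{-5/2+\delta})$, for any $\delta>0$.

---

The low-lying states of electrons on a Haldane sphere [1] can be classified by the composite Fermion (CF) quasiparticles they contain [2]. Sitko, Yi, Yi and Quinn [3] treated these as Fermions in a shell and took their pair energies from numerical spectra. They obtained qualitatively correct three-quasiparticle spectra for $N=7$ and $8$, and suggested three-body forces as one source of the remaining discrepancies. The object of this paper is to determine that force for quasiholes and to bound the error left after it is included.

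Pair energies have since been computed for larger systems [4]. Yang [5] showed that quasihole statistics can be traded for few-body pseudopotentials between bosons. Closest to our approach, Li, Nosov, Wang and Khalaf [6] expressed the quasihole Hamiltonian through the norm and energy of Laughlin's states, and found numerically that a pairwise boson model is very accurate for a few quasiholes. The anyon description itself is due to Halperin and to Arovas, Schrieffer and Wilczek [7], and rests on screening in Laughlin's plasma [8]. To our knowledge neither an error bound for these models nor a formula for the three-body force has been given. We do not assume screening, but derive what we need from the recently proved gap of the $V_1$ pseudopotential [9,10].

We measure lengths in the magnetic length $l_0$ and energies in $e^2/l_0$. For $n\ge2$ quasiholes the flux is $Q=2S=3(N-1)+n$ and the radius is $R=\sqrt{Q/2}$. Throughout, $n$ is fixed and $N$ is large. A point $x$ is represented by a unit spinor $(u_x,v_x)$. We write $[xy]=u_xv_y-v_xu_y$ and $d=|[xy]|$, so that the chord distance is $r=2Rd$. The area measure $dx$ has total mass one, and $\nabla$ refers to the unit sphere.

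The lowest CF sector $\mathcal Z$ consists of the states $\Delta^3F$, where $\Delta=\prod_{i<j}[z_iz_j]$ and $F$ is symmetric and of degree $n$ in each $z_i$. It has dimension $D=\binom{N+n}{n}$ and is spanned by

$$\Psi_\eta\propto\Delta^3\prod_{i=1}^N\prod_{a=1}^n[z_i\eta_a].\tag{1}$$

We study $H=PV_CP$, where $P$ projects on $\mathcal Z$ and $V_C=\sum_{i<j}1/r_{ij}$. The space $\mathcal Z$ is also the kernel of $H_1$, the sum of the pair projectors on relative angular momentum one. It is proved in Ref. [9] (and in Ref. [10] with a smaller constant) that for all sufficiently large $Q$ and every particle number

$$H_1^2\ge\gamma H_1,\qquad\gamma=1/25.\tag{2}$$

Ideal anyons are described by the space $\mathcal A$ of symmetric antiholomorphic forms $f(\eta_1,\dots,\eta_n)$ of degree $N$ in each spinor, with norm and Hamiltonian

$$\|f\|^2=\int|f|^2d\nu,\qquad\langle f,H_Af\rangle=\int U|f|^2d\nu,\qquad d\nu=\prod_{a<b}d_{ab}^{2/3}\,d\eta.\tag{3}$$

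Here $U=\sum_{a<b}w(r_{ab})$. We prove two statements.

(I) *Fix $0<\epsilon<1/2$ and $\delta>0$. There are a constant $E_0$ and a pair potential $w\ge0$, both depending on $N$ and $n$, with the following properties. The potential is constant for $r\le N^\epsilon/10$, and at larger distances*

$$w(r)=\frac1{9r}\Big(1-\frac1{2N}-\frac3{r^2}\Big)+O(N^\delta r^{-5}).\tag{4}$$

*The eigenvalues $E\le N^{-\epsilon}/9$ of $H_A$ can be paired with eigenvalues of $H-E_0$, respecting multiplicity and total angular momentum $L$, with errors at most $\exp(-N^c)$ for some $c>0$. They account for all but a fraction $O(N^{2\epsilon-1})$ of the $D$ levels.*

In the shell model the quasiholes are $n$ Fermions of angular momentum $l=(N+n-1)/2$. Let $V(L)$ be the eigenvalues of $H-E_0$ for two quasiholes in the same shell, that is, for $N+n-2$ electrons. A different zero of $V$ only shifts all levels equally. Let $\hat\varphi$ denote the projection on the shell of a function $\varphi$ of the positions.

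(II) *Fix $\Lambda\ge1$. The levels in (I) with $E\le\Lambda/\sqrt N$, which are all but a fraction $O(1/\Lambda)$, can be paired in the same way with eigenvalues of*

$$H_{SM}=\Big(1-\frac{n-2}{Q}\Big)\sum_{a<b}V(L_{ab})+\sum_{a<b<c}\hat W_{abc},\tag{5}$$

*with errors $O(N^{-5/2+\delta})$. The three-body force is*

$$W_{123}=\frac29\,\frac{\cos(\gamma_1-\gamma_2)+\cos(\gamma_2-\gamma_3)+\cos(\gamma_3-\gamma_1)}{r_{12}\,r_{23}\,r_{31}},\tag{6}$$

*where $\gamma_a$ are the angles of the triangle formed by the three chords.*

In the derivation a quantity is called polynomial if it is bounded by $N^C$, and negligible if it is bounded by $\exp(-N^c)$. The sign $\simeq$ means equality up to a negligible term. The constants $C,c>0$ do not depend on $N$.

We use the length $\xi=N^\delta$. Since $\delta$ can be as small as we please, $N^{C\delta}$ may be renamed $N^\delta$ at the end, and constant factors in distances of order $\xi$ are immaterial.

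For forms of degree $O(N)$ in a bounded number of spinors, the maximum norm and the $L^2$ norm agree up to polynomial factors. If $f$ is such a form and $f'$ has bounded degree, then

$$\|ff'\|_\infty\ge N^{-C}\|f\|_\infty\|f'\|_\infty.\tag{7}$$

Indeed, by Bernstein's inequality $|f|\ge\|f\|_\infty/2$ on a ball of angular radius $c/N$, and $|f'|$ reaches $N^{-C}\|f'\|_\infty$ on every such ball.

Let us start with a crude estimate of norms in $\mathcal Z$. Put $p(x)=e^{N/2}\prod_i[z_ix]$. Since $\int\ln d^2(z,x)\,dx=-1$, we have $\|p\|_\infty\ge1$. Every $F$ is a homogeneous polynomial $F(p)$ of degree $n$ in the coefficients of $p$. We normalize the state $\Delta^3$ to one and take $F=\prod_ap(\eta_a)$ in Eq. (1). Jensen's inequality then gives $\|\Psi_\eta\|\ge1$. Let $|F|_0$ be the maximum of $|F(q)|$ over forms $q$ of degree $N$ with $\|q\|_\infty\le1$. We claim that

$$N^{-C}|F|_0\le\|\Delta^3F\|\le N^C|F|_0.\tag{8}$$

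We use Lagrange forms, as Ameur did for the planar Coulomb gas [11]. Let $p_j(x)=p(x)/[z_jx]$ and $g_j=p_j/p_j(z_j)$. Let $\langle\cdot\rangle_m$ be the average with weight $|\Delta|^6|p(y)|^{2m}$, for a fixed point $y$ and integer $m\ge0$. Interchanging $x$ and $z_j$ gives

$$\Big\langle\int|g_j(x)|^6d^{2m}(x,y)\,dx\Big\rangle_m=\frac1{m+1}.$$

By Eq. (7), $\langle\|g_j\|_\infty^6\rangle_m$ is therefore polynomial. Hadamard's inequality for the Vandermonde determinant and Stirling's formula give

$$\prod_j|p_j(z_j)|\le e^{N^2/2}\prod_{i=0}^{N-1}\binom{N-1}{i}^{-1}\le N^{CN}.$$

For every $j$ we have $1\le\|p\|_\infty\le|p_j(z_j)|\,\|g_j\|_\infty$, so $\|p\|_\infty\le N^C\max_j\|g_j\|_\infty$. Hence $\langle|p(y)|^2\rangle_m$ is polynomial. The product of these averages over $m<n$ is $\langle|p(y)|^{2n}\rangle_0$. Integration over $y$ shows that $\langle\|p\|_\infty^{2n}\rangle_0$ is polynomial, which proves the upper bound.

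For the lower bound let $\Phi=\Delta^3F$ have norm one. For a set $I$ of $n$ electrons, let $\Phi(x_I,z)$ be its value when they are moved to the points $x_I$. The average $\langle\cdot\rangle_0$ of $\int|\Phi(x_I,z)|^2dx_I/|\Delta(z)|^6$ equals one. By Markov's inequality there is a configuration $z$ for which these quantities and the $\|g_j\|_\infty$ are all polynomial. The form $\Delta^3(x_I,z)/\Delta^3(z)$ has maximum at least one. Equation (7) then shows that $F(x_I,z)$ is polynomial for all $I$ and $x_I$.

Now use the basis $p,q_1,\dots,q_N$, where $q_j$ is obtained from $p$ by moving $z_j$ to its antipode. Any $n$ basis vectors lie in the linear space of forms obtained by varying the zeros in one set $I$. By polarization, all coefficients of $F$ in this basis are polynomial. If $q=c_0p+\sum c_jq_j$ and $\|q\|_\infty\le1$, evaluation at $z_j$ gives $|c_j|\le\|g_j\|_\infty$, and then $|c_0|\le1+\sum\|g_j\|_\infty$. Thus $|F|_0$ is polynomial, and Eq. (8) follows.

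Next we show that a quasihole can be pinned. Let $c_y$ annihilate the normalized orbital centered at $y$, and let $n_y=c_y^\dagger c_y$. Let $Y$ be a set of at most $n$ points with mutual distances at least $1/N$. Let $\Pi_Y$ project on the states with $F$ divisible by $\prod_{y\in Y}p(y)$. These are annihilated by every $c_y$, $y\in Y$, and

$$b_Y\equiv\sum_{y\in Y}Pn_yP\ \ge\ N^{-C}(P-\Pi_Y).\tag{9}$$

To see this, note that $c_y\Phi$ is a state of $N-1$ electrons with $n+3$ quasiholes. Its symmetric factor is $p'(y)^3F([y\,\cdot]p')$ times a number between $N^{-C}$ and $N^C$, where $p'$ is the form of the remaining electrons. By Eqs. (7) and (8), the restriction of $F$ to the hyperplane $q(y)=0$ is bounded by $N^C\|c_y\Phi\|$.

By interpolation, the functionals $q(y)$, $y\in Y$, can be completed to a system of coordinates with polynomial condition number. In these coordinates every monomial not divisible by $\prod_{y\in Y}q(y)$ survives on one of the hyperplanes. Deleting all such monomials changes $\Phi$ by at most $N^C\langle\Phi,b_Y\Phi\rangle^{1/2}$, which proves Eq. (9).

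The gap enters only through the following form of the clustering theorem [12]. Let $A$ and $B$ be number-conserving products of a bounded number of operators $c_x$, $c_x^\dagger$, located in two sets at distance at least $\xi$. Then

$$PABP\simeq PAPBP,\qquad[PAP,PBP]\simeq0.\tag{10}$$

By Schur's lemma $H_1=(2Q-1)\int c^\dagger_{z0}c^\dagger_{z1}c_{z1}c_{z0}\,dz$, where $0,1$ label the first two orbitals about $z$. Overlaps of such orbitals are Gaussian in the distance, hence at most $Ce^{-2r}$. Let $\phi(x,s)$ be the largest norm of an anticommutator of $c_{xj}$ or $c^\dagger_{xj}$, evolved with $H_1$ for a time $\pm s$, with $c_y$ or $c_y^\dagger$. The equation of motion is cubic in operators of norm one, so

$$\phi(x,s)\le Ce^{-r(x,y)}+CQ\int_0^s ds'\int e^{-2r(x,z)}\phi(z,s')\,dz.$$

Since $Q\int e^{-r(x,z)}dz\le C$, iteration gives $\phi\le Ce^{Cs-r(x,y)}$. Therefore $\|[A(s),B]\|\le Ce^{C|s|-\xi}$.

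Integrate $P[A(s),B]P$ against $e^{-s^2/\xi}\int_{\gamma/2}^{N^2}e^{i\omega s}d\omega/2\pi$. Splitting the integral at $|s|=\xi/2C$ shows that the result is negligible. The Fourier transform of the weight is $\simeq1$ on $[\gamma,\|H_1\|]$ and $\simeq0$ on $(-\infty,0]$. By Eq. (2) the result is also $\simeq PA(1-P)BP$. This proves the first relation in Eq. (10), and the second follows from $[A,B]\simeq0$.

We can now show that distant quasiholes have no local effect. Let $A$ be a Hermitian product as above, located in a disc of radius $O(\xi)$. Let $Y$ be empty or consist of one point of the disc. Let $\eta=Y\cup Y'$, with all points of $Y'$ at distance at least $\xi$ from the disc. Then

$$\Pi_YA\Psi_\eta\simeq\lambda\Psi_\eta,\qquad\lambda\ \text{independent of }Y'.\tag{11}$$

Suppose first that the points are at least $1/N$ apart. By Eq. (10), $b_{Y'}$ commutes with $PAP$ and $b_Y$ up to negligible terms. The same holds for $\Pi_Y$, which by Eq. (9) is a contour integral of a polynomially bounded resolvent of $b_Y$. Since $b_{Y'}\Psi_\eta=0$, we obtain $b_\eta\Pi_YA\Psi_\eta\simeq0$. The range of $\Pi_\eta$ is spanned by $\Psi_\eta$, so Eq. (9) gives $\Pi_YA\Psi_\eta\simeq\lambda_\eta\Psi_\eta$.

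Because $\Pi_YA\Pi_Y$ is Hermitian, $(\lambda_\eta-\lambda_{\eta'})\langle\Psi_{\eta'},\Psi_\eta\rangle\simeq0$. By Eq. (8) the overlap exceeds $1/2$ in modulus for displacements smaller than some $N^{-C}$. Any two choices of $Y'$ with mutual distances at least one are joined by polynomially many such steps, so $\lambda$ can be taken common to them.

Finally, $(\Pi_YA-\lambda)\Psi_\eta$ is holomorphic in $Y'$. Cauchy's formula, on circles of radius $O(1)$ that stay a unit distance from one another, extends Eq. (11) to close or coinciding points.

Let us apply this to the density and the energy. Call $\eta$ separated if its mutual distances exceed $100\xi$, and let $\langle\cdot\rangle$ denote the normalized expectation in such a state $\Psi_\eta$. Equation (11) and rotational covariance give

$$\rho(x)\equiv(Q+1)\langle n_x\rangle\simeq\rho_0-\sum_a\sigma(x,\eta_a).\tag{12}$$

The cloud $\sigma$ depends only on the distance, vanishes beyond $\xi$, and obeys $|\sigma|\le Q+1$. Thus $\int|\sigma|dx\le C\xi^2$ and $\rho_0/(Q+1)\to1/3$. Put $e^*=\int\sigma\,dx$.

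The correlation $h(x,y)=\langle c_x^\dagger c_y^\dagger c_yc_x\rangle-\langle n_x\rangle\langle n_y\rangle$ is negligible for $r(x,y)\ge2\xi$. Indeed, its first term is then $\simeq\langle n_xPn_y\rangle$. If $y$ is farther than $\xi$ from all quasiholes, Eq. (11) with $Y$ empty factorizes it. If $y$ is within $\xi$ of $\eta_a$, Eqs. (9) and (10) give $Pn_x\Psi_\eta\simeq\Pi_{\{\eta_a\}}n_x\Psi_\eta$, and Eq. (11) with $Y=\{\eta_a\}$ factorizes it.

For $r(x,y)<2\xi$, Eq. (11) applies directly. Up to negligible terms, $h$ is a rotation invariant function of $x,y,\eta_a$ when $x$ is within $3\xi$ of $\eta_a$, and a function of $r(x,y)$ alone when $x$ is farther than $3\xi$ from all quasiholes. Its contribution to the energy is therefore independent of $\eta$. Only the interaction of different clouds depends on the positions:

$$\langle V_C\rangle\simeq E_0+\sum_{a<b}u(r_{ab}),\qquad u(r_{ab})=\iint\frac{\sigma(x,\eta_a)\sigma(y,\eta_b)}{r(x,y)}\,dx\,dy.\tag{13}$$

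Two moments of the cloud are fixed by sum rules. Differentiation of $|\Psi_\eta|^2$ gives the exact equations

$$\nabla\rho(x)=\rho(x)\sum_a\nabla_x\ln d^2(x,\eta_a)+3\int\big[\rho(x)\rho(y)+(Q+1)^2h(x,y)\big]\nabla_x\ln d^2(x,y)\,dy,$$

$$\nabla_a\ln\|\Psi_\eta\|^2=\int\rho(x)\,\nabla_a\ln d^2(x,\eta_a)\,dx.$$

A radial distribution exerts no force at its center. Outside its support it acts as a point charge, because $\nabla^2\ln d^2$ is constant there. Far from the quasiholes the first equation therefore reads $(1-3e^*)\sum_a\nabla_x\ln d^2(x,\eta_a)\simeq0$, so $e^*\simeq1/3$. The second then integrates to

$$\|\Psi_\eta\|^2\simeq Z_0\prod_{a<b}d_{ab}^{-2/3},\tag{14}$$

and this relation may be differentiated once.

Put $\kappa=N+(n-1)/3$. For spinors of arbitrary length the right side of Eq. (14) is $Z_0\prod|\eta_a|^{2\kappa}\prod|[\eta_a\eta_b]|^{-2/3}$. The operator $e^{sL_z}$ acts on $\Psi_\eta$ by a unimodular transformation of the $\eta_a$, which preserves $[\eta_a\eta_b]$. Differentiating the norm at $s=0$ gives $2\langle L_z\rangle\simeq-\kappa\sum_a\cos\theta_a$.

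In the lowest Landau level we also have $2\langle L_z\rangle=(Q+2)\int\rho\cos\theta\,dx$. Since $Q+2=3\kappa$, comparison gives $\int\sigma\,(1-2d^2)\,dx\simeq1/3$. Thus

$$\int\sigma\,dx\simeq\frac13,\qquad\int\sigma\,d^2\,dx\simeq0.\tag{15}$$

Equations (14) and (15) are the values expected from the plasma analogy [7,8,13].

We turn to the off-diagonal matrix elements. Let $\eta$ be separated. Call $\eta'$ near $\eta$ if, after relabeling, each $\eta'_a$ is within $\xi$ of $\eta_a$. For every other $\eta'$, separated or not,

$$K(\eta',\eta)\equiv\langle\Psi_{\eta'},\Psi_\eta\rangle\simeq0,\qquad\langle\Psi_{\eta'},V_C\Psi_\eta\rangle\simeq0.\tag{16}$$

In this case some $y=\eta_a$ is farther than $\xi$ from all points of $\eta'$. Then $n_y\Psi_\eta=0$, whereas $Pn_y\Psi_{\eta'}\simeq\rho_0(Q+1)^{-1}\Psi_{\eta'}$ by Eq. (11). With Eq. (10) this gives $\langle\Psi_{\eta'},B\Psi_\eta\rangle\simeq0$ for $B=1$, and for any product $B$ located at least $\xi/4$ from $y$.

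A term $c_x^\dagger c_{x'}^\dagger c_{x'}c_x$ of $V_C$ leaves one of the three annuli $j\xi/8<r<(j+1)\xi/8$, $j=1,2,3$, about $y$ empty. The term is therefore $\simeq AB$, with $A$ inside the annulus and $B$ outside; either factor may be the identity. Equations (10) and (11) replace $A$, acting on $\Psi_{\eta'}$, by a number. This proves Eq. (16).

Near the diagonal we use analyticity. Suppose a kernel is antiholomorphic in $\eta'$, holomorphic in $\eta$, polynomially bounded, and at most $\exp(-N^c)$ on the diagonal. Take stereographic coordinates on discs of radius $CN^{\delta'}$ about the $\eta_a$. The normalization of the spinors contributes at most $\exp(CN^{2\delta'})$, and the diagonal is a maximal real slice.

The two-constants theorem, applied to one variable at a time, bounds the kernel by $\exp(-c'N^c+CN^{2\delta'})$ within distance $N^{\delta'}$ of the diagonal. This is negligible if $2\delta'<c$. Beyond that distance we use Eq. (16) with $\delta'$ in place of $\delta$. Applied to the difference of the two sides of Eq. (14), this argument gives, for $\eta'$ near $\eta$,

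$$K(\eta',\eta)\simeq Z_0\prod_a(\eta_a'^\dagger\eta_a)^\kappa\prod_{a<b}\Big(\overline{[\eta'_a\eta'_b]}\,[\eta_a\eta_b]\Big)^{-1/3},\tag{17}$$

with the branch that is positive on the diagonal. We now rescale $\Psi_\eta$ so that $Z_0=(\kappa+1)^n/n!$.

Define $\Gamma:\mathcal Z\to\mathcal A$ by $(\Gamma\Phi)(\eta)=\langle\Psi_\eta,\Phi\rangle$, so that $\Gamma^\dagger f=\int f(\eta)\Psi_\eta\,d\nu$. This map commutes with rotations, and both $\Gamma$ and $\Gamma^{-1}$ have polynomial norm. For $\Gamma^{-1}$, expand $p$ in spin coherent states. This writes $\Phi=\int\varphi(\eta)\Psi_\eta\,d\eta$ with $|\varphi|\le N^C|F|_0$, and Eqs. (7) and (8) give $\|\Phi\|\le N^C\|\Gamma\Phi\|$.

Let $B_\eta\in\mathcal A$ be defined by $\langle B_\eta,f\rangle=f(\eta)$. Insert Eqs. (16) and (17) in $\int K(\eta,\eta')f(\eta')\,d\nu(\eta')$. The weight $d\nu$ cancels the holomorphic factors $[\eta'_a\eta'_b]^{-1/3}$. In coordinates centered at $\eta$ there remains an antiholomorphic function times the radial weight $\prod_a(1-d^2(\eta_a,\eta'_a))^\kappa$, whose integral is $(\kappa+1)^{-n}$. By the mean value property the $n!$ neighborhoods together give $f(\eta)$. Hence, for separated $\eta$,

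$$\Gamma\Psi_\eta\simeq B_\eta,\qquad\frac{\langle B_\eta,H_AB_\eta\rangle}{K(\eta,\eta)}\simeq\sum_{a<b}(\beta w)(r_{ab}).\tag{18}$$

The second relation follows from the first and Eq. (17). In it $\beta$ averages each of the two arguments over a disc of radius $\xi$, with normalized weight $(1-d^2)^\kappa$.

To match Eq. (13) we need $\beta w\simeq u$. Put $r_0=N^\epsilon$ and $J=\lfloor\xi\rfloor$, with $\delta\ll\epsilon$. Define $w=\sum_{j<J}(1-\beta)^ju$ for $r\ge r_0/10$, and continue it as a constant inside.

Regarding functions of two points as functions on $SO(3)\times SO(3)$, the radial averages become right convolutions with rotations $e^X$ through angles $O(\xi/R)$. Thus $(1-\beta)^ju$ is an average of $j$-fold differences, between $s_i=0$ and $1$, of $1/r$ evaluated at $ge^{s_1X_1}\cdots e^{s_jX_j}e^{X_0}$. This function is analytic and bounded by $2/r$ for $|s_i|\le cr/j\xi$. Cauchy's estimate gives

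$$|(1-\beta)^ju|\le C\xi^4r^{-1}(Cj\xi/r)^j.$$

In particular $u-\beta w=(1-\beta)^Ju\simeq0$ for $r\ge r_0/5$, and the terms with $j\ge4$ contribute $O(\xi^8r^{-5})$ to $w$.

For the other terms we use Taylor's formula. The average of $\varphi$ over a small circle of fixed $d$ is $\varphi+d^2\nabla^2\varphi$ up to fourth order. By Eq. (15), $u=1/9r+O(\xi^Cr^{-5})$. To the same accuracy $1-\beta$ acts as $-(\nabla_1^2+\nabla_2^2)/(\kappa+2)$, and the terms $j=2,3$ drop out. Since $\nabla^2d^{-1}=(d^{-1}+d^{-3})/4$ and $r^2=2Qd^2$, we obtain Eq. (4).

Consider now the kernel $\langle\Psi_{\eta'},(H-E_0)\Psi_\eta\rangle-\langle B_{\eta'},H_AB_\eta\rangle$ when the smallest distance $r_{\min}$ in $\eta$ exceeds $r_0/5$. It is negligible on the diagonal by Eqs. (13) and (18), and away from the diagonal by Eqs. (16) and (18). The analyticity argument makes it negligible for all $\eta'$ when $r_{\min}\ge r_0/4$. Consequently, if a normalized $f$ has negligible weight on $r_{\min}\le r_0/4$,

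$$\Gamma\Gamma^\dagger f\simeq f,\qquad\Gamma(H-E_0)\Gamma^\dagger f\simeq H_Af.\tag{19}$$

The Coulomb repulsion supplies this condition. Let $H_Af=Ef$ with $\|f\|=1$, $E\le1/9r_1$ and $r_1\ge r_0$. Then $U-E\ge c/r_1$ for $r_{\min}\le r_1/2$, and $|U-E|\le C/r_1$ for $r_{\min}\ge r_1/4$.

Let $\chi$ and $\chi_\pm$ be the indicators of $r_{\min}\le r'$ and $r_{\min}\le r'\pm2\xi$, with these thresholds between $r_1/4$ and $r_1/2$. Let $P_A$ project $L^2(d\nu)$ on $\mathcal A$. By Eqs. (16) and (18), the kernel of $[P_A,\chi]$ is negligible unless both arguments lie in the layer $\chi_+-\chi_-$. The identity $\langle P_A\chi f,(U-E)f\rangle=0$ therefore gives, up to a negligible term,

$$\|\chi_-f\|^2\le C\big(\|\chi_+f\|^2-\|\chi_-f\|^2\big).\tag{20}$$

The weight falls by the factor $C/(C+1)$ across each of about $r_1/16\xi$ layers. It is thus negligible for $r_{\min}\le r_1/4$.

By Eq. (19), $\Gamma^\dagger$ maps the eigenfunctions in (I) to orthonormal eigenvectors of $H-E_0$, up to negligible errors. We recall that if $X$ is an isometry, $M$ and $M'$ are Hermitian, and $\|MX-XM'\|\le b$, then the eigenvalues of $M'$ can be paired with eigenvalues of $M$, respecting multiplicity, within $b$ [14]. Applied at each $L$, this gives the pairing in (I).

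It remains to count the levels. The measure $B_\eta(\eta)\,d\nu$ has mass $D$ and equals $D(1+O(1/N))\,d\eta$ on separated configurations. The other configurations therefore carry mass $O(D\xi^2/N)$. With Jensen's inequality and Eq. (4) we find

$$\mathrm{Tr}\,H_A=O(D/\sqrt N),\qquad\mathrm{Tr}\,H_A^3\le\int U^3B_\eta(\eta)\,d\nu=O(D/Nr_0).$$

Markov's inequality gives the fractions stated in (I) and (II). This completes the proof of (I).

Let us now pass from anyons to Fermions. Put $k=2l=N+n-1$ and $t_{ab}=d_{ab}^2$. The function $f_F=f\prod_{a<b}\overline{[\eta_a\eta_b]}$ is a state of $n$ Fermions in the shell $l$. In terms of it,

$$|f|^2d\nu=G\,|f_F|^2d\eta,\qquad G=\prod_{a<b}t_{ab}^{-2/3}.$$

For smooth real functions the projections on the shell obey the Berezin–Toeplitz product formula [15]

$$\hat\varphi\hat\psi=\widehat{\varphi\psi}-k^{-1}\big(\nabla\varphi\cdot\nabla\psi+i\{\varphi,\psi\}\big)^{\wedge}+O(k^{-2}).\tag{21}$$

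Here $\{\,,\}$ is the Poisson bracket of the oriented unit spheres. The remainder is bounded in operator norm in terms of finitely many derivatives of $\varphi$ and $\psi$.

By Eq. (20), the eigenfunctions in (II) have negligible weight where some $t_{ab}<5t_*$, with $t_*>0$ depending only on $\Lambda$. We replace $w$ by the explicit part of Eq. (4), at a cost $O(N^{-5/2+\delta})$. We also continue $w$ and $t^{-2/3}$ smoothly and positively to $t<t_*$, at negligible cost.

The map $f\mapsto\hat G^{1/2}f_F$ is then isometric on the span of these eigenfunctions, up to a negligible term. It intertwines $H_A$ with

$$H_F=\hat G^{-1/2}\,\widehat{GU}\,\hat G^{-1/2}$$

up to $O(N^{-5/2+\delta})$ in operator norm. The image states have negligible weight where some $t_{ab}<4t_*$. This is because $\hat G^{1/2}$ is $\simeq$ a polynomial of degree $J$ in $\hat G$, and the kernel of $\hat G$ is negligible beyond the distance $\xi$.

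We have $\hat G^{1/2}\hat U\hat G^{-1/2}+\hat G^{-1/2}\hat U\hat G^{1/2}=2\hat U+\hat G^{-1/2}[\hat G^{1/2},[\hat G^{1/2},\hat U]]\hat G^{-1/2}$. Since $\hat G\ge c>0$, the last term is bounded by $C\|[\hat G,[\hat G,\hat U]]\|$, which is $O(N^{-5/2})$ by Eq. (21). Using the symmetric part of Eq. (21) for $\widehat{GU}$, we obtain

$$H_F=\big(U+k^{-1}\nabla\ln G\cdot\nabla U\big)^{\wedge}+O(N^{-5/2}).\tag{22}$$

The correction is $-(2/3k)\sum_a\sum_{b,c\ne a}\nabla_aw(r_{ab})\cdot\nabla_a\ln t_{ac}$. The terms with $b=c$ change the pair potential. Since $|\nabla_at_{ab}|^2=t_{ab}(1-t_{ab})$, it becomes

$$w_F(t)=\frac1{18R\sqrt t}\Big[1+\frac1{6N}\Big(\frac1t-7\Big)\Big].\tag{23}$$

For $b\ne c$ we use $R^2/k=3/2+O(1/N)$. The vector $\nabla_ar_{ab}/R$ is the tangential part of the unit chord vector, whose normal part is $d_{ab}$. If $\gamma_{bac}$ is the angle between the two chords at $a$, these terms add up to

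$$\frac29\sum_a\sum_{b\ne c}\frac{\cos\gamma_{bac}-d_{ab}d_{ac}}{r_{ab}^2\,r_{ac}}=\sum_{a<b<c}W_{abc}-\frac{2(n-2)}Q\sum_{a<b}\frac1{9r_{ab}}.\tag{24}$$

Here we used the law of sines in the form

$$\frac1{r_{12}^2}\Big(\frac{\cos\gamma_1}{r_{13}}+\frac{\cos\gamma_2}{r_{23}}\Big)=\frac{\cos(\gamma_1-\gamma_2)}{r_{12}r_{23}r_{31}}.$$

We must still express $\hat w_F$ through the pair energies. The projection of the unit position vector on the shell is the angular momentum divided by $l+1$, up to sign. A pair multiplet $L$ is therefore an eigenspace of $\hat t_{12}$ with eigenvalue

$$\tau_L=\frac{(k+1)(k+2)-L(L+1)}{(k+2)^2}.$$

The argument of Eq. (20), with $\pm t_{12}$ in place of $U$, shows that this multiplet has negligible weight on $|t_{12}-\tau_L|>c$, for any fixed $c>0$. Pair multiplets with $\tau_L<2t_*$ thus have negligible weight in our states. Their energies are polynomially bounded and do not matter. Likewise the integrable singularities of $W$ need no cutoff.

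Multiplets with $\tau_L\ge2t_*$ have anyon energy $O(N^{-1/2})$. Hence (I) and Eq. (22) apply to them in the two-quasihole system, whose flux is $Q'=Q+2(n-2)$. This gives $V(L)=\sqrt{Q/Q'}\,\hat w_F+O(N^{-5/2+\delta})$. Since

$$\Big(1-\frac{2(n-2)}Q\Big)\sqrt{\frac{Q'}Q}=1-\frac{n-2}Q+O(N^{-2}),$$

Eqs. (22)–(24) reduce to Eq. (5) on our states. The pairing theorem [14] completes the proof of (II).

The pair energies themselves can be evaluated. In the multiplet $L$, Eq. (21) gives $\langle(t-\tau_L)\psi(t)\rangle=k^{-1}\langle2t(1-t)\psi'(t)\rangle+O(k^{-2})$. The variance of $t$ is therefore $2\tau_L(1-\tau_L)/k+O(k^{-2})$, and the third and fourth central moments are $O(k^{-2})$. Expansion of Eq. (23) about $\tau_L$ gives $(18R\sqrt{\tau_L})^{-1}[1+(11/\tau_L-23)/12N]$. Equivalently, for two quasiholes and $N$ electrons, and $L\le(1-c)N$ with $c>0$ fixed,

$$V(L)=\frac{N+13/12}{18R\sqrt{(N+19/12)^2-(L+1/2)^2}}+O(N^{-5/2+\delta}).\tag{25}$$

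To this accuracy the level differences in (II) require no numerical input.

Finally we verify that the three-body force shifts actual levels. Take $n=3$, fix $0<t\le3/4$, and put $r=2R\sqrt t$. Choose $\Lambda$ large, $t_*\ll t$, and a convex continuation of $t^{-1/2}$. We compare the operator in Eq. (22) with and without the terms $W$.

Three coherent states on an equilateral triangle of side $r$ have energy $(1+o(1))/3r$, and $L^2/l^2$ is concentrated at $9-12t$. Hence there are values $L_N$, with $L_N^2/l^2\to9-12t$, at which the lowest level of either operator is at most $(1+o(1))/3r$. At fixed $L$ the operator $\sum\hat t_{ab}$ is a number, so by Eq. (21) $\sum t_{ab}\to3t$ in probability. Strict convexity then forces both lowest states onto equilateral triangles of side $r$. Using each as a trial state for the other operator, we find that the levels differ by

$$\delta E=\frac{2}{3r^3}\,(1+o(1)).\tag{26}$$

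By the argument of Eq. (20), both states have negligible weight in the cutoff region. The level without $W$ is therefore a level of the pairwise shell model, up to $O(N^{-5/2+\delta})$. Applying $\hat G^{-1/2}$ to the other state and using the variational principle identifies its energy, to the same accuracy, with the lowest level of $H_A$ at $L_N$. By (I) this is a level of the electron system.

The shift is of order $N^{-3/2}$ and varies as $t^{-3/2}$, so it cannot be absorbed in the zero or the unit of energy. Nor is it removed by the prescription of Ref. [3], which takes the pair data at the same $N$ and the same $L_{MAX}-L$. By Eq. (25), that prescription multiplies the pair energies by $1+N^{-1}[(1+\sqrt{1-t})^{-1}-1/2]$, which is regular at $t=0$.

The leading three-body force between distant quasiholes is thus a consequence of counting anyons as Fermions. It is repulsive for an equilateral triangle. For three quasiholes on a line with spacing $r\ll R$ it is attractive and equals $-1/9r^3$. Counting the quasiholes as bosons replaces the exponent $-2/3$ in $G$ by $1/3$, and $W$ by $-W/2$. In the anyon representation no such force is needed at any order in $1/N$.

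These results are asymptotic and give no numerical error bound at $N=7$ or $8$. They do not cover tightly bound quasihole clusters, quasielectrons, or the mixing with higher CF sectors that occurs in a full Coulomb diagonalization.

---

[1] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[2] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[3] P. Sitko, S. N. Yi, K. S. Yi, and J. J. Quinn, Phys. Rev. Lett. **76**, 3396 (1996); cond-mat/9603119.

[4] A. Wójs and J. J. Quinn, Phys. Rev. B **61**, 2846 (2000); S.-Y. Lee, V. W. Scarola, and J. K. Jain, Phys. Rev. B **66**, 085336 (2002).

[5] B. Yang, Phys. Rev. Lett. **127**, 126406 (2021); arXiv:2104.03984.

[6] Q. Li, P. A. Nosov, T. Wang, and E. Khalaf, arXiv:2603.24701.

[7] B. I. Halperin, Phys. Rev. Lett. **52**, 1583 (1984); D. Arovas, J. R. Schrieffer, and F. Wilczek, Phys. Rev. Lett. **53**, 722 (1984).

[8] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

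[9] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, github.com/openai/math (September 2026). The constant is improved by Q. Gao, arXiv:2610.12700.

[10] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[11] Y. Ameur, Commun. Math. Phys. **359**, 1079 (2018).

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, *ibid.* **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[13] T. Can, M. Laskin, and P. B. Wiegmann, Ann. Phys. **362**, 752 (2015); T. Comparin *et al.*, Phys. Rev. B **105**, 085125 (2022).

[14] Kahan's residual theorem; see B. N. Parlett, *The Symmetric Eigenvalue Problem* (SIAM, Philadelphia, 1998), Sec. 11.5.

[15] M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994); X. Ma and G. Marinescu, arXiv:1009.4405; T. Barron, X. Ma, G. Marinescu, and M. Pinsonnault, arXiv:1310.3571.
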